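\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=1in, vmargin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Pn}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem \ref{main}}
\newtheorem*{thmB}{Theorem \ref{injective}}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{notation}[thm]{Notation}

\begin{document}

\title{L\^e numbers of finite pullbacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

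\begin{abstract}
Jelonek, Jorge P\'erez and Ara\'ujo dos Santos conjectured that no generic L\^e number of a hypersurface germ can decrease under reduced pullback by a finite holomorphic map. We prove this for hypersurfaces whose Jacobian ideal has only smooth germs and curves as distinguished subvarieties, provided the hypersurface is normal or its equation has reduced pullback. There is no restriction on the dimension of the singular locus or on the corank of the map. The proof shows that the pullback of the vanishing cycle sheaf embeds in the vanishing cycle sheaf of the pullback. We do not prove the conjecture in general.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\{g=0\}$ be a germ of a reduced hypersurface in $(\CC^n,0)$. When the singularity of $V$ is not isolated, the role of the Milnor number is played by the \emph{generic L\^e numbers} $\lambda^0(g),\dots,\lambda^{n-1}(g)$, introduced by Massey \cite{Mas95}. Up to indexing, these are the Segre numbers of the Jacobian ideal $J(g)$ in the sense of Gaffney and Gassler \cite{GG99}. They are computed from the exceptional divisor of the blow-up of $J(g)$. The images in $\CC^n$ of the components of this divisor are called the \emph{distinguished subvarieties} of $J(g)$.

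Now let $F:(\CC^n,0)\to(\CC^n,0)$ be a finite holomorphic map, and let $h$ be a reduced equation of $W=F^{-1}(V)$. One expects $W$ to be at least as singular as $V$. Jelonek, Jorge P\'erez and Ara\'ujo dos Santos made this precise in \cite[Conjectures 8.1 and 8.2]{JJA26}. They predict that if $V$ is singular, and $V$ and $W$ are irreducible, then
\begin{equation}\label{conj}
\lambda^i(h)\geq \lambda^i(g)\quad\text{for all } 0\leq i\leq n-1 .
\end{equation}

They prove (\ref{conj}) for isolated singularities. For non-isolated singularities they obtain it under equimultiplicity hypotheses, and under certain criteria in the one-dimensional case; see \cite[Theorems 4.2 and 5.3, Corollaries 5.6 and 6.2]{JJA26}. When $g\circ F$ is reduced, they also compare the two sequences of Segre numbers in the lexicographic order. Such a comparison gives no information beyond the first place where the sequences differ.

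The aim of this paper is to prove all the inequalities (\ref{conj}) for a class of hypersurfaces with singular loci of arbitrary dimension. We make no equimultiplicity assumption, and we allow the singular locus of $W$ to have larger dimension than that of $V$.

\begin{thmA}
Suppose that each distinguished subvariety of $J(g)$ is smooth or is a curve. Let $F$ be a finite map. Assume either that $g\circ F$ is reduced, or that $V$ is normal and $W$ is irreducible. Then $\lambda^i(h)\geq\lambda^i(g)$ for every $i$.
\end{thmA}

So the conjecture holds as stated for every normal hypersurface in this class. The class contains all hypersurfaces whose Jacobian ideal has monomial integral closure, all hyperplane arrangements, and the suspensions of these; see Section~\ref{special}. It also contains all hypersurfaces with one-dimensional singular locus. Theorem~\ref{main} is only a partial solution, since it does not cover singular distinguished subvarieties of dimension two or more.

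The main step needs no hypothesis on $g$. Write $\Phi_g$ for the perverse sheaf of vanishing cycles of $g$.

\begin{thmB}
For every finite map $F$, the complex $F^*\Phi_g$ is perverse, and the natural morphism $F^*\Phi_g\to\Phi_{g\circ F}$ is injective in the category of perverse sheaves.
\end{thmB}

The usual transfer argument shows that this morphism is injective on stalk cohomology. That compares the Betti numbers of the Milnor fibers, but not the L\^e numbers. Perverse injectivity gives an inequality of characteristic cycles, and the L\^e numbers can be read from these. Our proof of it rests on the description of nearby cycles through the morphisms $j_!\to Rj_*$, an idea due to Beilinson \cite{Bei87}.

In Section~\ref{monotone}, we also describe the case of equality in Theorem~\ref{main} (Corollary~\ref{equality}), and we prove the inequality for $\lambda^0$ under a weaker hypothesis (Corollary~\ref{lambda0}).

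\section{Review of Vanishing Cycles and L\^e Numbers}

All spaces and sheaves below are germs at the origin, and we shrink representatives as needed. Sheaves have complex coefficients. We write $F^*$ for the inverse image of constructible sheaves. General references are \cite{Dim04} and \cite{KS90}.

\subsection{Nearby and Vanishing Cycles}

Let $f:(\CC^n,0)\to(\CC,0)$ be a non-zero holomorphic function. Let $i$ be the inclusion of $D=\{f=0\}$, and $j$ the inclusion of its complement. We set
$$\Psi_f=\psi_f\CC[n-1],\qquad \Phi_f=\phi_f\CC[n-1],$$
and regard these as complexes on $\CC^n$ supported on $D$. The monodromy automorphism is denoted by $T$. For $a\in\CC^*$, let $L_a$ be the pullback by $f$ of the rank one local system on the punctured disc with monodromy $a^{-1}$. We will use the following standard facts; see \cite[Sections 4.2 and 5.2]{Dim04}.

\begin{Pn}\label{standard}
\begin{enumerate}
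\item The functors $j_!$ and $Rj_*$ are exact for the perverse $t$-structure, and $i^*[-1]$ is left exact.
\item There is an exact sequence of perverse sheaves
$$0\to\CC_D[n-1]\to\Psi_f\to\Phi_f\to0 .$$
\item For each $a\in\CC^*$, there is a distinguished triangle
$$i_*i^*Rj_*L_a[n-1]\longrightarrow\Psi_f\xrightarrow{\ a^{-1}T-1\ }\Psi_f\xrightarrow{+1}.$$
\end{enumerate}
The morphisms in (2) and (3) commute with the base change morphisms attached to a holomorphic map.
\end{Pn}

The triangle in (3) is the sheaf-theoretic Wang sequence of the Milnor fibration, with coefficients in $L_a$.

\subsection{Characteristic Cycles and L\^e Numbers}

For an irreducible germ $Z\subsetneq(\CC^n,0)$, let $\Eu_Z$ be MacPherson's local Euler obstruction \cite{Mac74}, and put
$$\varepsilon_Z=(-1)^{\dim Z}\Eu_Z .$$
If $Z$ is smooth, then $\Eu_Z=\mathbf 1_Z$. If $Z$ is a curve, then $\Eu_Z=\mathbf 1_Z+(\mult Z-1)\mathbf 1_{\{0\}}$. Here and below, $\mult$ denotes the multiplicity at the origin, and analytic sets carry their reduced structure.

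Every germ of a constructible function $\alpha$ with nowhere dense support has a unique expression $\alpha=\sum m_Z\,\varepsilon_Z$. Its characteristic cycle is $\sum m_Z[T^*_Z\CC^n]$.

\begin{dfn}
The function $\alpha$ is \emph{effective} if $m_Z\geq0$ for all $Z$.
\end{dfn}

For a constructible complex $P$, let $\chi(P)$ be the function given by the Euler characteristics of its stalks. We need the following two theorems.

\begin{thm}[{\cite[Section 5.2]{Dim04}}]\label{effective}
If $P$ is perverse, then $\chi(P)$ is effective. Every irreducible component of the support of $P$ occurs in $\chi(P)$ with positive coefficient.
\end{thm}

\begin{thm}[{\cite{LM83}; see also \cite{Mas03}}]\label{blowup}
Write $\chi(\Phi_f)=\sum m_Z\,\varepsilon_Z$. Then the exceptional divisor of the blow-up of $J(f)$, as a cycle in $\CC^n\times\PP^{n-1}$, is $\sum m_Z[\PP(T^*_Z\CC^n)]$.
\end{thm}

In particular, $m_Z>0$ exactly when $Z$ is a distinguished subvariety of $J(f)$.

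Let $\Lambda\subset\PP^{n-1}$ be a general linear subspace of dimension $i$. Intersect $\PP(T^*_Z\CC^n)$ with $\CC^n\times\Lambda$, and push the resulting $i$-dimensional cycle forward to $\CC^n$. We denote its multiplicity at the origin by $p_i(Z)$. These non-negative integers are the polar multiplicities of $Z$. We have $p_i(Z)=0$ for $i>\dim Z$, and $p_{\dim Z}(Z)=\mult Z$. For $\alpha=\sum m_Z\,\varepsilon_Z$, we put
$$\gamma_i(\alpha)=\sum m_Z\,p_i(Z).$$
The function $\gamma_i$ is additive, and it is non-negative on effective functions.

The Segre number $e_{n-i}(J(f))=\lambda^i(f)$ is obtained by applying the same construction to the exceptional divisor \cite{GG99}. So Theorem~\ref{blowup} gives
\begin{equation}\label{le}
\lambda^i(f)=\gamma_i\big(\chi(\Phi_f)\big).
\end{equation}

\begin{lem}\label{polar}
If $Z$ is smooth or is a curve, then $p_i(Z)=0$ for all $i\neq\dim Z$.
\end{lem}

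\begin{proof}
Let $d=\dim Z$ and $i<d$. It is enough to show that $\Lambda$ misses the fiber of $\PP(T^*_Z\CC^n)$ over the origin. If $Z$ is smooth, this fiber has dimension $n-1-d$. If $Z$ is a curve, the fiber is a proper analytic subset of $\PP(T^*_Z\CC^n)$, so its dimension is at most $n-2=n-1-d$. In both cases a general $\Lambda$ of dimension $i<d$ misses it.
\end{proof}

\section{The Pullback of Vanishing Cycles}

In this section, we prove Theorem~\ref{injective}. We start with the exactness of $F^*$.

\begin{notation}
For the rest of the paper, $X$ and $Y$ are two copies of $(\CC^n,0)$, and $F=(F_1,\dots,F_n):X\to Y$ is a finite holomorphic map. The coordinates on $Y$ are $y_1,\dots,y_n$. Recall that $\cO_X$ is a free $\cO_Y$-module. In particular, the preimage of an irreducible germ of dimension $d$ has pure dimension $d$.
\end{notation}

\begin{lem}\label{exact}
The functor $F^*$ takes perverse sheaves to perverse sheaves. Hence it induces an exact functor between the abelian categories of perverse sheaves.
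\end{lem}

\begin{proof}
Let $P$ be perverse on $Y$. The support of $\mathcal H^k(F^*P)$ is the preimage of the support of $\mathcal H^k(P)$. Since $F$ is finite, it has dimension at most $-k$. So $F^*P\in{}^pD^{\leq0}$.

For the other inclusion, let $q:X\times Y\to Y$ be the projection. It is smooth of relative dimension $n$, so $q^*P[n]$ is perverse. Consider the submanifolds
$$M_k=\{(x,y): y_1=F_1(x),\dots,y_k=F_k(x)\},\qquad 0\leq k\leq n .$$
Each $M_k$ with $k\geq1$ is cut out in $M_{k-1}$ by one function, and $M_n$ is the graph of $F$. We apply the left exactness in Proposition~\ref{standard}(1) to each of these $n$ inclusions, and get
$$F^*P=\big(q^*P[n]\big)|_{M_n}[-n]\in{}^pD^{\geq0}.$$
Thus $F^*P$ is perverse. The last statement follows because $F^*$ preserves distinguished triangles.
\end{proof}

\begin{thm}\label{injective}
Let $g:(Y,0)\to(\CC,0)$ be any non-zero holomorphic function. Then $F^*\Psi_g$ and $F^*\Phi_g$ are perverse, and the base change morphisms
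$$F^*\Psi_g\longrightarrow\Psi_{g\circ F},\qquad F^*\Phi_g\longrightarrow\Phi_{g\circ F}$$
are injective morphisms of perverse sheaves.
\end{thm}

The proof has three steps:
\begin{itemize}
\item First, we embed each eigensheaf of the monodromy in a sheaf of the form $j_!L_a[n]$.
\item Next, we use the fact that $j_!$ commutes with pullback to prove injectivity on each eigensheaf.
\item Finally, we pass from the eigensheaves to $\Psi_g$, and then to $\Phi_g$.
\end{itemize}

\begin{proof}
Perversity follows from Lemma~\ref{exact}. We use $i$, $j$ and $L_a$ for the objects attached to $g$, and $i'$, $j'$ and $L_a'=F^*L_a$ for those attached to $g\circ F$. All kernels are taken in the category of perverse sheaves. Denote the first base change morphism by $\beta$.

\medskip
\noindent\textit{Step 1:} For $a\in\CC^*$, let $K_a\subset\Psi_g$ be the kernel of $T-a$. Taking perverse cohomology in Proposition~\ref{standard}(3), we get
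$$K_a={}^p\mathcal H^{-1}\big(i_*i^*Rj_*L_a[n]\big).$$
Now consider the triangle
\begin{equation}\label{triangle}
j_!L_a[n]\longrightarrow Rj_*L_a[n]\longrightarrow i_*i^*Rj_*L_a[n]\xrightarrow{+1}.
\end{equation}
Its first two terms are perverse. So its connecting morphism is an injection
$$\partial:K_a\hookrightarrow j_!L_a[n].$$
In the same way, we have $K'_a\subset\Psi_{g\circ F}$ and an injection $\partial':K'_a\hookrightarrow j'_!L'_a[n]$.

\medskip
\noindent\textit{Step 2:} Since $\beta$ commutes with the monodromy, it restricts to a morphism $\beta_a:F^*K_a\to K'_a$. By the compatibility in Proposition~\ref{standard} and by Lemma~\ref{exact}, $\beta_a$ is induced by the base change morphism $F^*Rj_*L_a\to Rj'_*L'_a$. The latter maps the pullback of (\ref{triangle}) to the corresponding triangle for $g\circ F$. Hence we have a commutative square
$$
\begin{array}{ccc}
F^*K_a & \xrightarrow{\ F^*\partial\ } & F^*j_!L_a[n]\\[3pt]
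{\scriptstyle\beta_a}\big\downarrow & & \big\downarrow\\[3pt]
K'_a & \xrightarrow{\ \ \partial'\ \ } & j'_!L'_a[n].
\end{array}
$$
The right arrow is an isomorphism, because extension by zero commutes with inverse image. The top arrow is injective by Step 1 and Lemma~\ref{exact}. Therefore $\beta_a$ is injective for every $a$.

\medskip
\noindent\textit{Step 3:} Suppose that $N=\ker\beta$ is non-zero. It is stable under the automorphism $F^*T$. A germ of a perverse sheaf has a finite-dimensional endomorphism algebra, so $F^*T|_N$ is annihilated by a product of linear factors $F^*T-a$ with $a\in\CC^*$. One of these factors must have a non-zero kernel on $N$.

By Lemma~\ref{exact}, the kernel of $F^*T-a$ on $F^*\Psi_g$ is $F^*K_a$. Thus $N\cap F^*K_a\neq0$, which contradicts Step 2. So $\beta$ is injective.

Finally, compare the pullback of the sequence in Proposition~\ref{standard}(2) for $g$ with the same sequence for $g\circ F$. Both are exact. The morphism between their left terms is an isomorphism, and the morphism between their middle terms is $\beta$. By the snake lemma, $F^*\Phi_g\to\Phi_{g\circ F}$ is injective.
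\end{proof}

\begin{Cor}\label{bound}
Write $\chi(\Phi_g)=\sum m_Z\,\varepsilon_Z$, and let $Q$ be the cokernel of $F^*\Phi_g\to\Phi_{g\circ F}$. Then for every $i$,
\begin{equation}\label{formula}
\lambda^i(g\circ F)=\sum_Z m_Z\,\gamma_i(\varepsilon_Z\circ F)+\gamma_i\big(\chi(Q)\big),
\end{equation}
and the last term is non-negative.
\end{Cor}

\begin{proof}
By Theorem~\ref{injective}, we have $\chi(\Phi_{g\circ F})=\chi(\Phi_g)\circ F+\chi(Q)$. Now apply $\gamma_i$ and use (\ref{le}). The last term is non-negative by Theorem~\ref{effective}, since $Q$ is perverse.
\end{proof}

\section{Monotonicity of L\^e Numbers}\label{monotone}

In this section, we prove the main theorem:

\begin{thm}\label{main}
Let $V=\{g=0\}\subset Y$ be a reduced hypersurface germ such that each distinguished subvariety of $J(g)$ is smooth or is a curve. Let $F:X\to Y$ be finite, and let $h$ be a reduced equation of $W=F^{-1}(V)$. Assume that one of the following holds:
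\begin{enumerate}
\item[(i)] $g\circ F$ is reduced;
\item[(ii)] $V$ is normal and $W$ is irreducible.
\end{enumerate}
Then $\lambda^i(h)\geq\lambda^i(g)$ for all $0\leq i\leq n-1$. Equivalently, the Segre numbers satisfy $e_j(J(h))\geq e_j(J(g))$ for all $1\leq j\leq n$.
\end{thm}

We first estimate the terms $\gamma_i(\varepsilon_Z\circ F)$ in (\ref{formula}). Then we reduce case (ii) to case (i).

\subsection{Pullbacks of Euler Obstructions}

For a singular curve $Z$, the function $\varepsilon_Z$ is not the Euler characteristic of a perverse sheaf, so Lemma~\ref{exact} does not apply to it. We use the following lemma instead.

\begin{lem}\label{curve}
Let $Z\subset Y$ be an irreducible curve germ. Then $\mult F^{-1}(Z)\geq\mult Z$.
\end{lem}

\begin{proof}
Let $e=\mult Z$, and let $t\mapsto y(t)$ be the normalization of $Z$. Every function on $Y$ that vanishes at the origin has order at least $e$ along $y(t)$.

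Let $Z_1,\dots,Z_s$ be the branches of $F^{-1}(Z)$. Put $e_j=\mult Z_j$, and let $d_j$ be the degree of $Z_j\to Z$. Choose a linear form $\ell$ on $X$ that has order $e_j$ on the normalization of each $Z_j$.

For $k\geq1$, consider the function $s_k=\Tr_{\cO_X/\cO_Y}(\ell^k)\in\cO_Y$. It vanishes at the origin, since $\ell$ is nilpotent in $\cO_X/(F_1,\dots,F_n)$. For small $t\neq0$, we have
\begin{equation}\label{trace}
s_k(y(t))=\sum_\nu w_\nu\,\ell(x_\nu(t))^k .
\end{equation}
Here $x_\nu(t)$ runs over the points of $F^{-1}(y(t))$, and the positive integer $w_\nu$ is the local degree of $F$ at $x_\nu(t)$. These local degrees are constant along each punctured branch. Exactly $d_j$ of the points lie on $Z_j$. For each of them, $\ell(x_\nu(t))$ is a Puiseux series in $t$ of order $e_j/d_j$.

Let $a=\min_j e_j/d_j$, and let $S$ be the set of indices $\nu$ for which $\ell(x_\nu(t))$ has order $a$. Then
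$$a\,|S|=\sum_{j\,:\,e_j/d_j=a}e_j\leq\mult F^{-1}(Z).$$
For $\nu\in S$, let $c_\nu\neq0$ be the leading coefficient of $\ell(x_\nu(t))$. The coefficient of $t^{ka}$ in (\ref{trace}) is $\sum_{\nu\in S}w_\nu c_\nu^k$.

Group together the terms with equal $c_\nu$. The resulting weights are still positive. So, by the Vandermonde determinant, this coefficient is non-zero for some $k$ with $1\leq k\leq|S|$. For this $k$, we conclude that
$$e\leq ka\leq a\,|S|\leq\mult F^{-1}(Z).$$
\end{proof}

\begin{Pn}\label{pullback}
Let $Z\subsetneq Y$ be an irreducible germ of dimension $d$ which is smooth or is a curve. Then $\varepsilon_Z\circ F$ is effective, and
$$\gamma_d(\varepsilon_Z\circ F)=\mult F^{-1}(Z)\geq\mult Z .$$
\end{Pn}

\begin{proof}
Let $Z_1,\dots,Z_s$ be the components of $Z'=F^{-1}(Z)$. At a general point of each $Z_j$, the function $\varepsilon_Z\circ F$ takes the value $(-1)^d$. So it equals $\sum_j\varepsilon_{Z_j}$ plus terms of smaller dimension. This gives $\gamma_d(\varepsilon_Z\circ F)=\mult Z'$.

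Suppose $Z$ is smooth. Then $\mult Z'\geq1=\mult Z$. Moreover, $\varepsilon_Z\circ F=\chi(F^*\CC_Z[d])$. This is effective by Lemma~\ref{exact} and Theorem~\ref{effective}.

Suppose $Z$ is a curve. Away from the origin, $\varepsilon_Z\circ F$ and $\sum_j\varepsilon_{Z_j}$ agree. At the origin their values are $-\mult Z$ and $-\mult Z'$. Hence
$$\varepsilon_Z\circ F=\sum_j\varepsilon_{Z_j}+(\mult Z'-\mult Z)\,\varepsilon_{\{0\}} ,$$
and both claims follow from Lemma~\ref{curve}.
\end{proof}

\subsection{Ramification along a Normal Hypersurface}

If $W$ is irreducible, then $g\circ F=h^r$ for some $r\geq1$, after multiplying $h$ by a unit. We now show that $r>1$ cannot occur for a normal singular hypersurface. The proof uses the classical splitting of differential forms by the trace, which is familiar from the study of quotient singularities; compare \cite{Kni73}.

\begin{Pn}\label{unramified}
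Let $V=\{g=0\}$ be normal and singular, with $g$ reduced. If $g\circ F=h^r$ for some holomorphic function $h$, then $r=1$.
\end{Pn}

\begin{proof}
Suppose $r\geq2$, and consider the $n$-dimensional hypersurface
$$U=\{(y,w):w^r=g(y)\}\subset Y\times\CC .$$
Its singular locus is $\Sing(V)\times\{0\}$. This locus is non-empty, and it has codimension at least three in $U$ because $V$ is normal. In particular, $U$ is a normal germ. The map $G=(F,h):X\to U$ is finite, hence surjective.

The module of holomorphic K\"ahler differentials has a resolution
$$0\to\cO_U\to\cO_U^{\oplus(n+1)}\to\Omega^1_U\to0 .$$
So $\Omega^1_U$ has depth at least $c-1$ at each prime of height $c$. It is free at the primes of height at most two. It therefore satisfies Serre's condition $S_2$, and is reflexive.

Over the smooth locus of $U$, we have the trace map $G_*\Omega^1_X\to\Omega^1_U$. Its composition with the pullback of forms is multiplication by $\deg G$. By reflexivity, the trace extends over all of $U$. Thus $\Omega^1_U$ is a direct summand of the maximal Cohen--Macaulay module $G_*\Omega^1_X$.

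Since $\Omega^1_U$ has finite projective dimension, the Auslander--Buchsbaum formula shows that it is free. But it has rank $n$, and it needs $n+1$ generators because $U$ is singular at the origin. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
If $V$ is smooth, then all $\lambda^i(g)$ vanish and there is nothing to prove. So we assume that $V$ is singular. By Proposition~\ref{unramified}, condition (ii) implies condition (i). The generic L\^e numbers do not depend on the choice of a reduced equation, by (\ref{le}) and the independence of the Milnor fiber of that choice. So we may take $h=g\circ F$.

Write $\chi(\Phi_g)=\sum m_Z\,\varepsilon_Z$, where $Z$ runs over the distinguished subvarieties and $m_Z>0$. By (\ref{le}) and Lemma~\ref{polar},
$$\lambda^i(g)=\sum_{\dim Z=i}m_Z\mult Z .$$
We subtract this from (\ref{formula}) and use Proposition~\ref{pullback}. This gives
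\begin{equation}\label{difference}
\begin{aligned}
\lambda^i(h)-\lambda^i(g)={}&\sum_{\dim Z=i}m_Z\big(\mult F^{-1}(Z)-\mult Z\big)\\
&+\sum_{\dim Z>i}m_Z\,\gamma_i(\varepsilon_Z\circ F)+\gamma_i\big(\chi(Q)\big).
\end{aligned}
\end{equation}
Each term in the two sums is non-negative by Proposition~\ref{pullback}. The last term is non-negative by Corollary~\ref{bound}. This completes the proof.
\end{proof}

Formula (\ref{difference}) also controls the case of equality.

\begin{Cor}\label{equality}
In the setting of Theorem~\ref{main}, suppose that $V$ is singular and that $\lambda^i(h)=\lambda^i(g)$ for all $i$. Then:
\begin{enumerate}
\item $\mult F^{-1}(Z)=\mult Z$ for every distinguished subvariety $Z$ of $J(g)$. In particular, the preimage of each smooth one is smooth.
\item At every point $x\in W$ near the origin, $F$ induces an isomorphism between the cohomology of the Milnor fiber of $g$ at $F(x)$ and that of $g\circ F$ at $x$.
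\end{enumerate}
\end{Cor}

\begin{proof}
All the terms in (\ref{difference}) must vanish, which gives (1). If $Q$ had a support of dimension $d\geq0$, then Theorem~\ref{effective} would give $\gamma_d(\chi(Q))>0$. So $Q=0$, and $F^*\Phi_g\to\Phi_{g\circ F}$ is an isomorphism. Taking stalks gives (2).
\end{proof}

For the last Segre number $e_n=\lambda^0$, we can allow more distinguished subvarieties.

\begin{Cor}\label{lambda0}
Suppose that each distinguished subvariety of $J(g)$ is a curve, or has an intersection complex with irreducible characteristic cycle. Under either assumption (i) or (ii) of Theorem~\ref{main}, we have $\lambda^0(h)\geq\lambda^0(g)$.
\end{Cor}

\begin{proof}
As before, we may assume that $V$ is singular and $h=g\circ F$. If the intersection complex $IC_Z$ has irreducible characteristic cycle, then $\varepsilon_Z\circ F=\chi(F^*IC_Z)$. This is effective by Lemma~\ref{exact}. Together with Proposition~\ref{pullback}, this shows that every term in (\ref{formula}) is non-negative.

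For $i=0$, the term of $Z=\{0\}$ equals $m_{\{0\}}$. This number is $\lambda^0(g)$, since $p_0(Z)=0$ whenever $\dim Z>0$.
\end{proof}

\section{Special Case: Monomial Ideals and Arrangements}\label{special}

In this section, we list some hypersurfaces to which Theorem~\ref{main} applies.

\begin{Pn}\label{classes}
All distinguished subvarieties of $J(g)$ are smooth in each of the following cases:
\begin{enumerate}
\item The integral closure of $J(g)$ is a monomial ideal in some local coordinates.
\item The function $g$ defines a hyperplane arrangement.
\item We have $g(y,y')=g_1(y)+g_2(y')$ in disjoint sets of variables, and all distinguished subvarieties of $J(g_1)$ and $J(g_2)$ are smooth. For example, $g_2$ can be any isolated singularity.
\end{enumerate}
\end{Pn}

\begin{proof}
(1) The distinguished subvarieties can be read from the normalized blow-up, which depends only on the integral closure. For a monomial ideal they are invariant under the torus, so they are coordinate subspaces.

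(2) The function $\chi(\Phi_g)$ is constant on the strata of the arrangement. It is therefore a linear combination of the indicator functions of the flats. By Theorem~\ref{blowup}, the distinguished subvarieties are flats.

(3) By the Sebastiani--Thom isomorphism \cite{Mas01}, $\Phi_g$ is the external tensor product of $\Phi_{g_1}$ and $\Phi_{g_2}$. So the distinguished subvarieties of $J(g)$ are the products of those of $J(g_1)$ and $J(g_2)$.
\end{proof}

\begin{eg}
Let $g=y_1\cdots y_d+y_{d+1}^m$, with $d,m\geq2$. Then $V$ is normal, and its singular locus has dimension $d-2$.

At a point where exactly $k\geq1$ coordinates vanish, the Milnor fiber of $y_1\cdots y_d$ has the homotopy type of a torus of dimension $k-1$. Its reduced Euler characteristic equals
$$\sum_{c=1}^k(-1)^{c-1}(c-1)\binom kc .$$
So each coordinate subspace of codimension $c\geq 1$ in $\CC^d$ has coefficient $c-1$ in $\chi(\Phi_{y_1\cdots y_d})$. By the Sebastiani--Thom isomorphism, we get $\lambda^{d-c}(g)=(m-1)(c-1)\binom dc$.

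Theorem~\ref{main} now shows that, for every finite $F$ with $W=\{h=0\}$ irreducible,
$$\lambda^{d-c}(h)\geq(m-1)(c-1)\binom dc\qquad\text{for all } 2\leq c\leq d .$$
\end{eg}

\begin{rem}
For a singular distinguished subvariety $Z$ of dimension at least two, two steps of our proof are missing. We do not know that $\varepsilon_Z\circ F$ is effective. Also, $Z$ may contribute to $\lambda^i(g)$ for $0<i<\dim Z$ through its polar varieties, and these do not pull back to polar varieties of $F^{-1}(Z)$.
\end{rem}

By Corollary~\ref{bound}, a positive answer to the next question would give $\lambda^0(g\circ F)\geq\lambda^0(g)$ for all $g$ and $F$.

\begin{ques}
Does pullback by a finite map $F:(\CC^n,0)\to(\CC^n,0)$ take effective constructible functions to effective constructible functions?
\end{ques}

\end{document}
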